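\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\Mbar{\overline{\mathcal M}}
\def\wl{\omega_{\log}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lc}{lc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On quadratically enriched simple Hurwitz numbers}
\author{Claude}
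\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine the simple Hurwitz numbers of every genus and every degree $d\ge3$ to quadratic forms, over any field in which $d!$ is invertible, and prove that these forms do not depend on the branch points. We compute them as sums over monodromy graphs. Every odd prime occurs in the determinant of one of these forms.
\end{abstract}

A covering of the projective line is simple if there is exactly one critical point, a nondegenerate one, over each of its branch points. Over the complex numbers, the number of simple coverings of given degree with given branch points is a topological invariant, introduced by Hurwitz~\cite{H}. If the branch divisor is defined over a field~$F$, then the coverings are the geometric points of an \'etale $F$-algebra. This algebra varies with the divisor, and so does the number of coverings defined over~$F$.

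Quadratic enumerative geometry~\cite{KW,Le} tries to restore invariance by counting with quadratic forms. Each solution is given an index, which is an element of its field of definition taken up to squares, and one adds up the trace forms twisted by the indices. The rank of the sum is the complex count, and over the reals its signature is a signed real count. The difficulty is to find an index that makes the sum invariant, and such an index need not exist. Kass, Levine, Solomon and Wickelgren~\cite{KLSW} proved invariance for rational curves on del Pezzo surfaces. For curves of positive genus on toric surfaces the analogous sum has been computed near the tropical limit~\cite{JP}, but it is not an invariant in general. For Hurwitz's problem we know of no earlier quadratic refinement, even in genus~$0$.

We solve this problem in all genera and all degrees $d\ge3$. The resulting forms depend neither on the positions of the branch points nor on their fields of definition. We also allow one more branch point with arbitrary odd ramification indices. The index of a covering is built from the Mumford isomorphism and a Lagrangian subspace supplied by the residue theorem. The forms are computed by separating the critical values one at a time, so that each of them either cuts a cycle or joins two.

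\section{Definitions and main results}

\subsection{Simple functions and their quadratic count}

Fix $g\ge0$ and a partition $\mu$ of $d\ge3$ into $\ell$ \emph{odd} parts. The classical case is $\mu=1^d$. The number
$$
r=2g-2+d+\ell
$$
is even and positive. All fields below have characteristic $0$ or greater than~$d$.

A \emph{simple function of type $(g,\mu)$} is a morphism $f:C\to\PP^1$, where $C$ is a smooth projective geometrically connected curve of genus~$g$, such that the orders of the poles form the partition~$\mu$ and there are $r$ distinct finite critical values $w_1,\dots,w_r$. Over each $w_i$ there is a single critical point~$x_i$, and it is nondegenerate. We call $B=\prod(x-w_i)$ the \emph{branch polynomial} of~$f$.

A simple function has no nontrivial automorphisms. Indeed, such an automorphism would fix every $x_i$ and hence be an involution. The quotient curve would be unramified over~$\A^1$, which forces $d=2$. Therefore simple functions have a fine moduli scheme $\cH$, finite and \'etale over the scheme of monic separable polynomials of degree~$r$ over $\Z[1/d!]$, see~\cite{F,BR}. Its degree is the Hurwitz number $N_{g,\mu}$. The fibre over a polynomial $B\in F[x]$ is the spectrum of an \'etale $F$-algebra~$A_B$. For the arithmetic of such algebras see~\cite{R}.

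We denote by $\GW(F)$ the Grothendieck--Witt ring of quadratic forms, by $\la a\ra$ the form $ax^2$, by $\HH=\la1\ra+\la-1\ra$ the hyperbolic plane, and by $W(F)=\GW(F)/\Z\HH$ the Witt ring. For an \'etale $F$-algebra $L$ and $u\in L^\times$, the form $x\mapsto\Tr_{L/F}(ux^2)$ is denoted by $\Tr_{L/F}\la u\ra$.

In Sec.~\ref{sIndex} we assign to every simple function $f$ over a field $L$ its \emph{index} $u(f)\in L^\times/L^{\times2}$, compatibly with field extensions. Set
$$
h_{g,\mu}(B)=\sum_f\Tr_{F(f)/F}\la u(f)\ra\in\GW(F),
$$
where $f$ runs over the points of $\operatorname{Spec}A_B$ and $F(f)$ is the residue field. The rank of this form is $N_{g,\mu}$.

\begin{theorem}\label{tInv}
The form $h_{g,\mu}(B)$ is the same for all monic separable polynomials $B\in F[x]$ of degree~$r$.
\end{theorem}

We call it the \emph{quadratic Hurwitz number} and denote it by $h_{g,\mu}$.

\subsection{A formula for quadratic Hurwitz numbers}

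A \emph{monodromy graph} of type $(g,\mu)$ is a connected trivalent graph of first Betti number~$g$, with vertices numbered $1,\dots,r$ and with positive integer weights $m_e$ on its edges and legs. Each inner edge is directed from a smaller vertex to a larger one. There are $d$ incoming legs of weight~$1$ and $\ell$ outgoing legs whose weights are the parts of~$\mu$. The \emph{order} of a half-edge at a vertex is its weight if it enters the vertex, and minus its weight if it leaves. The three orders at each vertex must sum to zero.

A \emph{fork} is a pair of legs of equal order at one vertex. A \emph{wiener} is a pair of inner edges with the same ends and the same weight. The group $\Aut\Gamma$ of automorphisms preserving all these data is a product of groups of order~$2$, one for each fork and each wiener. Cavalieri, Johnson and Markwig~\cite{CJM} derived from the cut-and-join recursion that
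\begin{equation}\label{eCJM}
N_{g,\mu}=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{e\ \rm inner}m_e,
\end{equation}
the sum being taken over the isomorphism classes of monodromy graphs.

We call an edge even or odd according to its weight. Suppose that no weight is divisible by~$4$. Then each vertex $j$ lies on exactly one even edge, and the two odd orders $a_j,b_j$ at this vertex are congruent modulo~$4$. The vertex $j$ is \emph{twisted} if $a_j\equiv(-1)^j\pmod4$. The even edges $(i_1,j_1),\dots,(i_{r/2},j_{r/2})$, where $i_k<j_k$, form a perfect matching. Let $\sgn\Gamma$ be the sign of the permutation $(i_1,j_1,\dots,i_{r/2},j_{r/2})$.

\begin{definition}
A monodromy graph is \emph{contributing} if no weight is divisible by~$4$, the ends of every even edge have opposite parity, and there is no fork at a twisted vertex. Its \emph{multiplicity} is
$$
\mult\Gamma=\Bigl\la\sgn\Gamma\cdot2^{\#\rm forks}\prod_{e\ \rm odd\ inner}m_e\prod_{j\ \rm twisted}(-a_jb_j)\Bigr\ra\prod_{\rm wieners}\theta.
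$$
Here, for a wiener with edges of weight $m$, we set $\theta=\la2\ra+\frac{m-1}2\la1\ra$ if its ends have opposite parity, and $\theta=\frac{m-1}2\la-1\ra$ otherwise.
\end{definition}

All the weights are at most $d$, so the entries of this form are units of $\Z[1/d!]$.

\begin{theorem}\label{tFormula}
In $W(F)$ we have
$$
h_{g,\mu}=\sum_{\Gamma\ \rm contributing}\mult\Gamma .
$$
\end{theorem}

Together with the rank~\eqref{eCJM}, this determines $h_{g,\mu}$ in $\GW(F)$.

\section{Examples and consequences}

\subsection{Small degrees}

There are two monodromy graphs of type $(0,1^3)$. They pass through the partitions
$$
1^3,\ 1^12^1,\ 1^3,\ 1^12^1,\ 1^3\qquad\text{and}\qquad 1^3,\ 1^12^1,\ 3^1,\ 1^12^1,\ 1^3 .
$$
Both have two forks and the even edges $(1,2)$, $(3,4)$. The first has no twisted vertices, and its multiplicity is $\la1\ra$. In the second, the vertices $2$ and $3$ are twisted, with odd orders $1,-3$ and $3,-1$. Its multiplicity is $\la4\cdot3\cdot3\cdot3\ra=\la3\ra$. Hence
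$$
h_{0,1^3}=\la1\ra+\la3\ra+\HH .
$$
For each of the types $(0,1^4)$ and $(1,1^3)$ there are eight contributing graphs, and each of the multiplicities $\la1\ra,\la2\ra,\la3\ra,\la6\ra$ occurs twice. Since $2\la2\ra=2\la1\ra$ and $4\la3\ra=4\la1\ra$, we get
$$
h_{0,1^4}=8\la1\ra+56\,\HH,\qquad h_{1,1^3}=8\la1\ra+16\,\HH .
$$
For $\mu=1^3$ and any $g$, the even edges are $(1,2),(3,4),\dots$, every graph is contributing, and every multiplicity is positive definite of rank~$1$. So over $\Q$ the Witt class of $h_{g,1^3}$ is nonzero in every genus.

\subsection{Relation to real counts and to other quadratic counts}

Taking the signature and the determinant in Theorem~\ref{tInv}, we obtain

\begin{corollary}
{\rm(a)} The number of real simple functions with a given real branch polynomial, counted with the signs of their indices, does not depend on the polynomial.

{\rm(b)} Over a finite field $F$, the parity of the number of points of $\operatorname{Spec}A_B$ whose index is a square does not depend on~$B$. It agrees with the parity of $N_{g,\mu}$ if and only if $\det h_{g,\mu}$ is a square in~$F$.
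\end{corollary}

For (b), recall that $\det\Tr_{L/F}\la u\ra$ is the norm of $u$ times the discriminant of $L/F$. For finite fields, the norm is a square exactly when $u$ is, and the discriminant is a square exactly when $[L:F]$ is odd.

Real rational functions whose critical values are all real and simple were counted, without signs, in~\cite{SV}. Invariant signed counts with arbitrary ramification over real points were found for polynomials by Itenberg and Zvonkine~\cite{IZ}, and for rational functions with one additional simple pole by El Hilany and Rau~\cite{ER}. Signed counts in any genus, with branch points in conjugate pairs, appear in~\cite{GI,G}; they originate in the real Gromov--Witten theory of~\cite{GZ}. Part~(a) is limited to simple finite critical values, but it holds in all genera and allows the number of real critical values to change.

The quadratic counts of rational plane curves are determined by the complex and real counts~\cite{JP,BRW}. When the point constraints are rational, they are combinations of $\la1\ra$ and $\la-1\ra$. Quadratic Hurwitz numbers are different, even after a constant rescaling of the index.

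\begin{corollary}
For every odd prime $p$, the form $h_{0,1^p}$ over $\Q$ has even rank, and its determinant has odd $p$-adic valuation.
\end{corollary}

\begin{proof}
By Hurwitz's formula, the rank is $(2p-2)!\,p^{p-3}/p!$, which is even. In genus $0$ there are no wieners, so all multiplicities have rank~$1$. Only graphs with an edge of weight $p$ affect the valuation. Such an edge carries the whole flow, so it joins the vertices $p-1$ and $p$. These vertices are either both twisted or both untwisted. Hence the multiplicity has odd valuation.

Cut this edge, and reverse the directions and the numbering in the upper half. This identifies our graphs with ordered pairs of contributing graphs of type $(0,p^1)$. By Theorem~\ref{tFormula}, the number of contributing graphs of this type has the parity of $N_{0,p^1}=p^{p-3}$, which is odd.
\end{proof}

\section{The index of a simple function}\label{sIndex}

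The constructions of this section are made for the universal function over~$\cH$. We number the critical points, zeros and poles \'etale locally; the results do not depend on the numbering. The dualizing sheaf is denoted by $\omega$, and its fibre at a point $x$ by $\omega_x$.

\subsection{A Lagrangian subspace}

The second derivative $f''(x_i)$ generates $\omega_{x_i}^{\otimes2}$. Equip $E=\bigoplus_i\omega_{x_i}$ with the quadratic form $q(v)=\sum v_i^2/f''(x_i)$ and with the bilinear form satisfying $(v,v)=q(v)$. Let
$$
D=\sum_{\text{poles }p}\frac{m_p+1}2\,p,\qquad \Lambda=H^0(C,\omega(D)),
$$
where $m_p$ is the order of the pole. By Riemann--Roch, $\Lambda$ has rank $g-1+(d+\ell)/2=r/2$. The divisor of $df$ is $\sum x_i-2D$. Hence the kernel of the evaluation map $\Lambda\to E$ is $H^0(\cO(-D))=0$ on every fibre. For $\beta\in\Lambda$, the differential $\beta^2/df$ has poles only at the $x_i$, and the sum of its residues is $q(\beta)$. Thus $\Lambda$ is a Lagrangian subspace of~$E$.

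Choose a basis $\beta_k$ of $\Lambda$ and vectors $\beta_k^*\in E$ with $(\beta_k,\beta_{k'}^*)=\delta_{kk'}$. The element
\begin{equation}\label{eOr}
\beta_1\wedge\beta_1^*\wedge\dots\wedge\beta_{r/2}\wedge\beta_{r/2}^*\in\det E
\end{equation}
does not depend on these choices. Write it as $\sigma_1\wedge\dots\wedge\sigma_r$ with $\sigma_i\in\omega_{x_i}$, and put $\sigma=\sigma_1\otimes\dots\otimes\sigma_r$. The Gram determinant of the basis in~\eqref{eOr} is $(-1)^{r/2}$, so
\begin{equation}\label{eSquare}
\sigma^{\otimes2}=(-1)^{r/2}\bigotimes_if''(x_i).
\end{equation}
A transposition of two critical points changes the sign of $\sigma$. Therefore
$$
\Phi=\prod_{i<j}(w_i-w_j)\cdot\prod_iw_i\cdot\sigma\ \in\ \bigotimes_i\omega_{x_i}
$$
is independent of the numbering.

\subsection{Normalizing the Mumford isomorphism}

On the stack $\Mbar_{g,n}$ of stable pointed curves over $\Z$, let $\lambda$ be the determinant of the Hodge bundle, $\psi$ the tensor product of the $n$ cotangent lines, and $\delta$ the boundary divisor. Let $\wl$ be $\omega$ twisted by the marked points, and let $\kappa=\la\wl,\wl\ra$ be the Deligne pairing~\cite{D}. If a section $\alpha$ of $\wl$ on a family vanishes identically on no component of a fibre, then $\la\alpha,\cdot\ra$ identifies $\kappa$ with the norm of $\wl$ from the zero divisor of~$\alpha$. Put
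$$
\cL=\kappa\otimes\psi^{-1}\otimes\cO(\delta).
$$
Mumford's relation~\cite{M}, in its pointed version \cite[Ch.~XIII, \S7]{ACG}, states that $\cL\cong\lambda^{\otimes12}$. Since $\Mbar_{g,n}$ is smooth and proper over $\Z$ with geometrically connected fibres, such an isomorphism exists over $\Z$ and is unique up to sign. We need to know its sign at the most degenerate curves.

Under a gluing map, $\kappa$ pulls back to the product of the bundles $\kappa$ of the pieces, and $\cO(\delta)$ acquires the tangent lines to the two branches at every new node. Thus $\cL$ pulls back to the product of the bundles $\cL$ of the pieces. We use the standard convention: if the nodes of a curve are smoothed by the equations $\xi\xi'=t_e$, then the canonical section $1_\delta$ equals $\prod t_e$ times a generator that specializes to $\bigotimes\partial_\xi\otimes\partial_{\xi'}$.

For the line $\PP^1$ with coordinate $\zeta$ and marked points $0,1,\infty$, consider the generator
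$$
\varepsilon=\Bigl\la\frac{d\zeta}\zeta,\frac{d\zeta}{\zeta-1}\Bigr\ra\otimes\partial_\zeta|_0\otimes\partial_{1-\zeta}|_1\otimes\partial_{1/\zeta}|_\infty
$$
of $\cL$. The pairing of two sections of a bundle of degree~$1$ on $\PP^1$ is proportional to their determinant. So the substitution $\zeta\mapsto1-\zeta$ changes the signs of the first and last factors and exchanges the other two. It follows that $\varepsilon$ is invariant under all permutations of the three points.

Call a stable curve \emph{trivalent} if it is glued from lines with three special points. It is defined over $\Z$. At such a curve $\cL$ has the generator $\bigotimes\varepsilon$, and $\lambda^{\otimes12}$ has a canonical generator, the twelfth power of either generator of $\lambda$ over~$\Z$.

\begin{lemma}\label{lMumford}
There is a unique isomorphism $\cL\cong\lambda^{\otimes12}$ that matches these generators at every trivalent curve. It is invariant under permutations of the marked points.
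\end{lemma}

\begin{proof}
An isomorphism over $\Z$ matches the generators up to a sign, and we must show that the sign does not depend on the curve. On $\Mbar_{0,4}$ the bundle $\cL$ is trivial, and $S_4$ acts on a generator by a character. A transposition fixes a boundary point and the element $\varepsilon\otimes\varepsilon$ over it, so the character is trivial. Hence one of the two generators restricts to $\varepsilon\otimes\varepsilon$ at all three boundary points.

Under a gluing map $\Mbar_{0,4}\to\Mbar_{g,n}$ whose other pieces are three-pointed lines, $\lambda$ pulls back to a trivial bundle. Thus the sign is preserved when an edge of the dual graph is contracted and then expanded in a different way. These moves connect all trivalent graphs of type $(g,n)$, see~\cite{HT,C}. The last assertion follows from uniqueness.
\end{proof}

\subsection{Definition of the index}

Suppose first that $B(0)\ne0$. Mark the $n=d+\ell$ zeros and poles of~$f$. The section $df/f$ of $\wl$ has zero divisor $\sum x_i$, so that $\Phi$ is a generator of~$\kappa$. At a marked point $p$ the function has odd order $\nu_p$, and its leading coefficient $\lc_p$ generates $\omega_p^{\otimes\nu_p}$. Lemma~\ref{lMumford} makes
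\begin{equation}\label{eIndex}
u=\Phi\otimes\bigotimes_p\lc_p^{-1}\otimes\,1_\delta
\end{equation}
a generator of $\cN^{\otimes2}$, where
$$
\cN=\lambda^{\otimes6}\otimes\bigotimes_{\text{poles }p}\omega_p^{\otimes(1-\nu_p)/2}.
$$

The bundle $\cN$ is defined on all of $\cH$. We claim that $u$ extends across $B(0)=0$ as a generator of $\cN^{\otimes2}$. Both $\cH$ and this divisor are smooth over $\Z[1/d!]$, so it suffices to compute the order of $u$ at a general complex point of each component of the divisor.

Let $w_1=-t^2$, and let $f=z^2-t^2$ near $x_1$. At $t=0$ the stable model acquires a component with coordinate $\zeta=z/t$, on which $f=t^2(\zeta^2-1)$. The node is given by $z\zeta^{-1}=t$. By~\eqref{eSquare}, $\sigma$ has order $1$ in $t$. The factor $w_1$ has order~$2$, the two inverse leading coefficients at $\zeta=\pm1$ have total order $-4$, and $1_\delta$ has order~$1$. The sum is zero, and the new component does not affect~$\cN$. This proves the claim.

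\begin{definition}
The \emph{index} $u(f)$ of a simple function over a field is the class modulo squares of the ratio of $u$ to the square of any generator of~$\cN$.
\end{definition}

The construction is an algebraic relative of the one of Kokotov, Korotkin and Zograf~\cite{KKZ}. They obtain a section of a power of $\lambda$ from the Bergman tau function and the Vandermonde determinant of the critical values, and compute its divisor. We need in addition the rational structure of the section, including its constant factor modulo squares.

\section{Collisions of critical values}

\subsection{Trace forms of tame extensions}

\begin{lemma}\label{lTrace}
Let $K$ be a Henselian valued field of residue characteristic~$0$, let $L/K$ be a finite extension, and let $u\in L^\times$.

{\rm(a)} If $\val u\notin\val K^\times+2\val L^\times$, then $\Tr_{L/K}\la u\ra$ is hyperbolic.

{\rm(b)} If $u$ is a unit and the ramification index $e$ is odd, then $\Tr_{L/K}\la u\ra$ is Witt equivalent to a diagonal form whose entries are units.
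\end{lemma}

\begin{proof}
Let $L_0$ be the maximal unramified subextension. The tame totally ramified extension $L/L_0$ is generated by radicals. It has a grading $L=\bigoplus L_\gamma$ by the group $\val L^\times/\val K^\times$, with one-dimensional pieces, and $\Tr_{L/L_0}$ vanishes on $L_\gamma$ for $\gamma\ne0$. By Hensel's lemma, we may multiply $u$ by the square of a unit so as to make it homogeneous. Then $\Tr_{L/L_0}\la u\ra$ pairs $L_\gamma$ only with $L_{-\gamma-\val u}$.

In case (a) no piece is paired with itself, and the form is hyperbolic. In case (b) only $L_0$ is paired with itself, and the form is Witt equivalent to $\la eu\ra$. The trace from $L_0$ to $K$ takes hyperbolic forms to hyperbolic ones, and unimodular forms to unimodular ones.
\end{proof}

\subsection{The generic form is constant}

Let $\A^r$ be the space of monic polynomials of degree $r$ over $\Q$, and let $\overline\cH$ be its normalization in $\cH_\Q$. The order of $u$ along a prime divisor of $\overline\cH$ is well defined modulo~$2$, by means of any rational generator of~$\cN$.

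\begin{lemma}\label{lWall}
Along each prime divisor of $\overline\cH$ lying over the discriminant, either the ramification index is $1$ or $3$ and the order of $u$ is even, or the ramification index is $2$ and the order of $u$ is odd.
\end{lemma}

\begin{proof}
We work over $\C$, above a general transversal disc $B=((x-w)^2-s)B_1(x)$. The monodromies around the two colliding critical values are transpositions. They are equal, or disjoint, or have one element in common. Accordingly, over a small disc around $w$, the covering consists of trivial sheets and one of the following pieces:
\begin{itemize}
\item[(i)] $f=w+\xi+\xi'$ on the curve $\xi\xi'=t$, where $s=4t$;
\item[(ii)] the two discs $f=w\pm t+z^2$, where $s=t^2$;
\item[(iii)] $f=w+z^3-3tz$, where $s=4t^3$.
\end{itemize}
Keep the covering constant outside the small disc. We obtain a family of stable pointed curves over the whole $t$-disc, and $df/f$ vanishes identically on no component. The bundle $\kappa$ is generated by the norm of a local generator of~$\omega$. Near the colliding points we take $d\xi/\xi$ or $dz$ for this generator.

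The two relevant second derivatives are $\pm2\sqrt t$ in case (i), constants in case (ii), and $\pm6\sqrt t$ in case (iii). Using~\eqref{eSquare}, we find the orders in $t$ of the factors of~\eqref{eIndex}:
$$
\begin{array}{c|ccc|c}
&\prod(w_i-w_j)&\sigma&1_\delta&u\\ \hline
\rm(i)&1/2&1/2&1&2\\
\rm(ii)&1&0&0&1\\
\rm(iii)&3/2&1/2&0&2
\end{array}
$$
The remaining factors are units.

Let $e$ be the ramification index of the divisor. The $t$-disc covers the corresponding branch of $\overline\cH$ with degree $1/e$, $2/e$ or $3/e$, respectively. In cases (i) and (iii) this degree is odd, so the order of $u$ along the divisor is even. In case (ii) the order in $t$ is odd, so the degree cannot be~$2$. Hence $e=2$, and the order along the divisor is odd.
\end{proof}

\begin{proposition}\label{pConst}
For the generic polynomial $B$, the Witt class of $h_{g,\mu}(B)$ over $\Q(\A^r)$ comes from $W(\Q)$.
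\end{proposition}

\begin{proof}
The second residue of this class vanishes at every prime divisor of $\A^r$. Away from the discriminant, the form is unimodular over the local ring. At the discriminant, pass to the completion and apply Lemmas~\ref{lTrace} and~\ref{lWall}.

By Milnor's exact sequence \cite[Ch.~IX, \S3]{Lam}, a class in $W(F(x))$ whose second residues at all irreducible polynomials vanish comes from $W(F)$. So our class comes from $\Q(\A^{r-1})$. There its second residues vanish again, because Witt rings inject under purely transcendental extensions. We conclude by induction.
\end{proof}

\section{Simple functions and monodromy graphs}

To find the constant class, we take critical values of different orders of magnitude. Let $\tau_i=w_i/w_{i+1}$ and
$$
K=\Q((w_r))((\tau_{r-1}))\dots((\tau_1)),\qquad B=\prod_{j=1}^r(x-w_j).
$$
The field $K$ is Henselian with residue field $\Q$, and the values $\val w_j$ form a basis of its value group. By Springer's theorem \cite[Ch.~VI, \S1]{Lam},
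\begin{equation}\label{eSpringer}
W(K)=\bigoplus_{I\subset\{1,\dots,r\}}W(\Q)\Bigl\la\prod_{j\in I}w_j\Bigr\ra .
\end{equation}
By Proposition~\ref{pConst}, it suffices to compute the component of $h_{g,\mu}(B)$ with $I=\emptyset$.

\subsection{The algebra of a graph}

Let $\Gamma$ be any monodromy graph. Exactly one of the three orders at a vertex $j$ is divisible by a higher power of $2$ than the other two. Denote it by $c_j$, and the other two by $a_j,b_j$. Assign to the vertex a line $\PP^1$, whose points $0,1,\infty$ correspond to the half-edges of orders $a_j,b_j,c_j$. The function
$$
\varphi_j=\zeta^{a_j}(1-\zeta)^{b_j}
$$
has exactly one critical point $x_j=-a_j/c_j$ outside $0,1,\infty$. Put $y_j=w_j/\varphi_j(x_j)$. At $0,1,\infty$ there are unique formal coordinates $\xi$ over $\Q$, with leading terms $\zeta$, $1-\zeta$, $1/\zeta$, in which $\varphi_j$ equals $\xi^{a_j}$, $\xi^{b_j}$, $(-1)^{b_j}\xi^{c_j}$, respectively.

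For every inner edge $e=(i,j)$, glue the two lines by $\xi\xi'=t_e$. The functions $y_i\varphi_i$ and $y_j\varphi_j$ agree provided that
\begin{equation}\label{eGlue}
t_e^{m_e}=\pm\,y_i/y_j .
\end{equation}
The sign is the product of the signs in the two local expressions. It is always $+$ if no weight is divisible by~$4$.

Let $\cO_\Gamma$ be obtained from $\Q[[\tau_1,\dots,\tau_{r-1}]]$ by adjoining variables $t_e$ subject to~\eqref{eGlue}. This is a complete local ring with residue field $\Q$; let $\mathfrak m$ be its maximal ideal. By Grothendieck's existence theorem, the gluing defines a stable pointed curve over $\cO_\Gamma$, as in~\cite{IN}, and a rational function on it that restricts to the functions $y_j\varphi_j/y_r$. Multiply it by $y_r$ and extend scalars to
$$
A_\Gamma=\bigotimes_{e=(i,j)}K[t_e]/(t_e^{m_e}\mp y_i/y_j).
$$
We obtain a function $f$ on a smooth curve over $A_\Gamma$. The differential $df/f$ is $d\varphi_j/\varphi_j$ on the $j$th line, and it generates $\omega$ near the nodes. So $f$ is simple, with critical points $x_j$ and critical values $w_j$.

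The group $\Aut\Gamma$ acts on the whole construction and preserves $f$. The involution of a fork or a wiener acts by $\zeta\mapsto1-\zeta$ at its one or two vertices. At each of these vertices it exchanges the coordinates at $0$ and $1$ and changes the sign of the coordinate at~$\infty$. Thus it changes the sign of $t_e$ for the third edge at each of these vertices, and it exchanges the two parameters of a wiener.

\begin{lemma}\label{lAlgebra}
The group $\Aut\Gamma$ acts freely on the geometric points of $A_\Gamma$, and $A_B\cong\prod_\Gamma A_\Gamma^{\Aut\Gamma}$.
\end{lemma}

\begin{proof}
The action is free because simple functions have no automorphisms. Suppose that two geometric points, of $A_\Gamma$ and of $A_{\Gamma'}$, give isomorphic functions. The isomorphism extends to the stable models. The number of a component is determined by its critical value, and the orders of the half-edges are the residues of $df/f$. So $\Gamma'=\Gamma$. After applying an element of $\Aut\Gamma$, we may assume that the isomorphism is the identity on the special fibre.

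The ratio of the two values of each smoothing parameter $t_e$ is then a unit with residue~$1$. By~\eqref{eGlue} it is also a root of unity, so it equals~$1$. Thus the orbits inject into the geometric points of~$A_B$. By~\eqref{eCJM}, the two sets have the same cardinality.
\end{proof}

\subsection{The index on the algebra of a graph}

On the $j$th line, $df/f=a_j\,d\zeta/\zeta+b_j\,d\zeta/(\zeta-1)$. Hence the identification of $\kappa$ with $\omega_{x_j}$ takes $\la d\zeta/\zeta,d\zeta/(\zeta-1)\ra$ to
$$
\eta_j=\frac{c_j}{a_jb_j}\,d\zeta .
$$
Also $f''(x_j)=w_jc_j^3\,d\zeta^2/(a_jb_j)=a_jb_jc_jw_j\,\eta_j^2$. Write $\sigma=\Psi\bigotimes\eta_j$ with $\Psi\in A_\Gamma$. Then~\eqref{eSquare} reads
\begin{equation}\label{ePsi2}
\Psi^2=(-1)^{r/2}\prod_ja_jb_jc_jw_j .
\end{equation}

The group $\Aut\Gamma$ acts on the special fibre of $\lambda$ by signs, and it permutes the differentials $d\xi$ at the poles. So the sixth power of an integral generator of this fibre, multiplied by the appropriate powers of the $d\xi$, is invariant. Lift it to an invariant generator of $\cN$ over $\cO_\Gamma$. The leading coefficient at a leg $p$ attached to the vertex $j(p)$ is $y_{j(p)}d\xi^{\nu_p}$, and $w_i-w_j\in-w_j(1+\mathfrak m)$ for $i<j$. By Lemma~\ref{lMumford}, with respect to our generator,
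\begin{equation}\label{eLead}
u\in(-1)^{r/2}\,\Psi\prod_jw_j^{\,j}\prod_{\text{legs }p}y_{j(p)}^{-1}\prod_{e\ \rm inner}t_e\cdot(1+\mathfrak m).
\end{equation}
Let $h_\Gamma$ be the trace of $\la u\ra$ from $A_\Gamma^{\Aut\Gamma}$ to $K$, so that $h_{g,\mu}(B)=\sum h_\Gamma$.

\begin{lemma}\label{lFour}
If some weight of $\Gamma$ is divisible by $4$, then $h_\Gamma$ is hyperbolic.
\end{lemma}

\begin{proof}
There is a vertex $j$ such that $c_j$ is an odd multiple of $2^k$ with $k\ge2$. Consider the coefficient of $\val w_j$ in the valuations of the elements of a field factor of $A_\Gamma$. Only the edges at $j$ contribute denominators to it, so by~\eqref{eGlue} it lies in $2^{-k}\Z_{(2)}$.

For the element $u$, by~\eqref{ePsi2} and~\eqref{eLead}, this coefficient is $\pm1/c_j$ modulo $2^{1-k}\Z_{(2)}$. In particular, it does not belong to $2^{1-k}\Z_{(2)}$. Hence Lemma~\ref{lTrace}(a) applies to every field factor of $A_\Gamma^{\Aut\Gamma}$.
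\end{proof}

From now on, no weight is divisible by $4$. Here we need $\Psi$ itself and not only its square. Put $\chi_j=(-1)^{(b_j-1)/2}$ and
$$
\gamma_j=\zeta^{(a_j-1)/2}(1-\zeta)^{(b_j-1)/2}d\zeta,\qquad G_j=\chi_j\gamma_j(x_j)/\eta_j\in\Q^\times .
$$

\begin{lemma}\label{lPsi}
We have
$$
\Psi=\sgn\Gamma\prod_{e=(i,j)\ \rm even}\bigl(-m_e\,y_i\,t_e^{-m_e/2}G_iG_j\bigr).
$$
\end{lemma}

\begin{proof}
Since $\gamma_j^2/df=d\zeta/\bigl(y_j(a_j+c_j\zeta)\bigr)$, we have
\begin{equation}\label{eNorm}
q(\gamma_j(x_j))=\frac1{c_jy_j}.
\end{equation}
For an even edge $(i,j)$ we have $c_i=-m_e$ and $c_j=m_e$. Together with~\eqref{eGlue} and~\eqref{eSquare}, this shows that the two sides of the lemma have the same square.

Both sides are defined over the ring obtained from $\cO_\Gamma[w_r^{\pm1}]$ by inverting the $\tau_i$. This ring is finite \'etale over a connected base, and their ratio is a locally constant sign on its spectrum. It therefore suffices to compare them on one geometric fibre. Set $w_r=1$ and $\tau_i=s^M$, where $M$ is divisible by all the numbers $2m_e$. Then every point of the fibre gives a curve over $\C[[s]]$, and $\sqrt{y_j}\in\C((s))$.

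Let $\Lambda_0\subset\Lambda$ be the $\C[[s]]$-lattice of those $\beta$ for which $\beta/\sqrt{y_j}$ is regular at the generic point of the $j$th component, for all~$j$. Denote the reductions by $\bar\beta_j$. They embed the space $\Lambda_0/s\Lambda_0$, of dimension $r/2$, in the space of collections of rational differentials on the components.

At the node of an edge $(i,j)$ of weight $m$, with $\xi$ on the $i$th line, write
$$
\beta=\sum_{k\in\Z}v_k\,\xi'^k\frac{d\xi'}{\xi'}=-\sum_{k\in\Z}v_kt_e^k\,\xi^{-k}\frac{d\xi}\xi .
$$
Both $v_k/\sqrt{y_j}$ and $v_kt_e^k/\sqrt{y_i}$ belong to $\C[[s]]$, and the second is $\pm t_e^{k-m/2}$ times the first. So only terms with $k\ge m/2$ survive in $\bar\beta_j$, and only terms with $k\le m/2$ survive in $\bar\beta_i$. In other words, at a half-edge of order $\nu$ the reduction is $O(\xi^{\lceil\nu/2\rceil})\,d\xi/\xi$. By the definition of $\Lambda$, the same holds at the legs. Thus the orders of $\bar\beta_j$ at $0,1,\infty$ are at least those of $\gamma_j$, and $\bar\beta_j$ is regular elsewhere. Hence it is a constant multiple of~$\gamma_j$.

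On each even edge, the term $k=m/2$ gives a linear relation between the two constants. These $r/2$ relations cut out a space of dimension $r/2$, which must be all of $\Lambda_0/s\Lambda_0$. The leading term of $\gamma_j$ at $\infty$ is $-\chi_j\xi^{c_j/2}d\xi/\xi$. Consider the unimodular lattice in $E$ spanned by the vectors $\sqrt{y_j}\,d\zeta$. Modulo $s$, the image of $\Lambda_0$ in this lattice is spanned by $\sqrt{y_i}\,\beta_e$, where $e=(i,j)$ runs over the even edges and
$$
\beta_e=\gamma_i(x_i)-\chi_i\chi_j\,t_e^{-m_e/2}\gamma_j(x_j).
$$
These vectors therefore give the leading term of~\eqref{eOr}. By~\eqref{eNorm} we may take $\beta_e^*=-m_ey_i\gamma_i(x_i)$, and then
$$
\beta_e\wedge\beta_e^*=-m_ey_i\,t_e^{-m_e/2}G_iG_j\ \eta_i\wedge\eta_j .
$$
Arranging the $\eta_j$ in increasing order produces $\sgn\Gamma$. So the ratio of the two sides is $1$ modulo $s$, and hence equals~$1$.
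\end{proof}

We now simplify~\eqref{eLead} modulo squares of invariant elements of $A_\Gamma$, writing $\sim$ for this equivalence. By Lemma~\ref{lPsi}, $u$ is a monomial times an element of $1+\mathfrak m$. The group $\Aut\Gamma$ can only change the sign of this monomial, and it preserves $u$. So both factors are invariant, and the second is the square of an invariant element.

For an odd edge we have $t_e=(t_e^{(1-m_e)/2})^2y_i/y_j$, and the product of the elements $t_e^{(1-m_e)/2}$ is invariant. Each vertex has two odd half-edges. Hence the odd edges and the legs together contribute a square.

Next, $x_j=-a_j/c_j$ and $1-x_j=-b_j/c_j$ give
$$
y_j\sim a_jb_jw_j,\qquad G_j\sim c_j\rho_j,\qquad
\rho_j=\begin{cases}a_jb_j,&a_j\equiv1\pmod4,\\-1,&a_j\equiv3\pmod4.\end{cases}
$$
Since $c_ic_j=-m_e^2$ on an even edge, we arrive at
\begin{equation}\label{eFinal}
u\sim U\prod_{e=(i,j)\ \rm even}m_e\,y_i\,t_e^{1-m_e/2},\qquad
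U=(-1)^{r/2}\sgn\Gamma\prod_j\rho_j\prod_{j\ \rm odd}w_j .
\end{equation}

\subsection{Proof of Theorems~\ref{tInv} and~\ref{tFormula}}

By~\eqref{eFinal}, the trace form twisted by the index on $A_\Gamma$ is $\la U\ra$ times a tensor product over the edges. We group the two edges of a wiener into one factor. Each factor has a basis of eigenvectors of $\Aut\Gamma$ in which every vector pairs nontrivially with exactly one basis vector. Only the self-paired vectors matter for the Witt class, and we list them.

\medskip
{\bf I. An odd edge of weight $m$ that is not in a wiener.} The basis is $t^k$, $|k|<m/2$. The only self-paired vector is $1$, with value~$m$.

\medskip
{\bf II. An even edge $(i,j)$ of weight $m$.} The basis is $t^k$, $0\le k<m$, and the trace is twisted by $my_it^{1-m/2}$. The self-paired vectors are $t^{(m-2)/4}$ and $t^{(m-2)/4+m/2}$. Modulo squares, their values are $y_i$ and $y_j$, respectively. We say that the first vector selects the end $i$, and the second selects the end~$j$.

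\medskip
{\bf III. A wiener with edges of weight $m$.} The basis consists of the vectors $t_1^kt_2^k$ and $t_1^kt_2^{k'}\pm t_1^{k'}t_2^k$, where $k<k'$ and $|k|,|k'|<m/2$. The self-paired vectors are $1$, with value $m^2$, and $t_1^{-k}t_2^k\pm t_1^kt_2^{-k}$ for $0<k<m/2$, with values $\pm2m^2$. Thus the part symmetric in $t_1,t_2$ gives $\la1\ra+\frac{m-1}2\la2\ra$, and the antisymmetric part gives $\frac{m-1}2\la-2\ra$.

\medskip
By Lemma~\ref{lAlgebra}, the trace of the invariant subalgebra is the restriction of the trace of $A_\Gamma$, divided by $|\Aut\Gamma|$. So the Witt class of $h_\Gamma$ is the sum of the rank~$1$ forms given by the invariant tensor products of self-paired vectors, multiplied by $\la U\ra$ and by $\la2\ra$ for each fork and each wiener.

Because of the factor $\prod_{j\ \rm odd}w_j$ in $U$, such a tensor product contributes to the component $I=\emptyset$ of~\eqref{eSpringer} only if the selected ends are precisely the odd vertices. Hence the ends of every even edge must have opposite parity, and the vectors of type~II are then determined. Together with $U$, they give
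$$
U\prod_{j\ \rm odd}y_j\sim\sgn\Gamma\prod_{j\ \rm even}(-\rho_j)\prod_{j\ \rm odd}\rho_ja_jb_j\sim\sgn\Gamma\prod_{j\ \rm twisted}(-a_jb_j).
$$

It remains to impose invariance. Let $j$ be a vertex of a fork or a wiener, and let $e$ be its even edge. Then $a_j=m_e/2$ if $j$ is the smaller end of $e$, and $a_j=-m_e/2$ if it is the larger end. In both cases, II shows that the vector selecting $j$ is an even power of $t_e$ exactly when $a_j\equiv1\pmod4$. The exponent of the other self-paired vector has the opposite parity. Consequently, the vector selecting the odd end of $e$ changes sign under $t_e\mapsto-t_e$ exactly when $j$ is twisted.

For a fork, invariance therefore means that its vertex is not twisted. For a wiener, we must take the symmetric part in III if its ends are both twisted or both untwisted, and the antisymmetric part otherwise. The odd orders at its ends are $-m$ and $m$, so the first case occurs exactly when the ends have opposite parity. After multiplication by $\la2\ra$ we obtain the factor~$\theta$.

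Thus the component $I=\emptyset$ of $h_\Gamma$ is $\mult\Gamma$ if $\Gamma$ is contributing, and zero otherwise. With Lemma~\ref{lFour} and Proposition~\ref{pConst}, this proves the formula of Theorem~\ref{tFormula} for the generic polynomial over~$\Q$.

Finally, let $B\in F[x]$ be any monic separable polynomial of degree~$r$. It defines a point of the affine $r$-space over $\Z[1/d!]$, whose local ring $R$ is regular. The restriction of $\cH$ to $R$ is semilocal, so $\cN$ is trivial on it. Hence the index defines a unimodular trace form over $R$, which specializes to $h_{g,\mu}(B)$. The form $\sum\mult\Gamma$ is also unimodular over $R$, and the two are Witt equivalent over the fraction field.

Divide $R$ successively by the members of a regular system of parameters, and apply the first residue homomorphism at each step. It follows that the two forms are Witt equivalent over the residue field, and hence over~$F$. So $h_{g,\mu}(B)$ has Witt class $\sum\mult\Gamma$ and rank $N_{g,\mu}$. Both theorems are proved.\qed

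\end{document}
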